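\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\de}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ham}{\operatorname{Ham}_c}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Positivity of the classical density\\ in hybrid quantum--classical dynamics}
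\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
The Koopman--van Hove wave equation for coupled classical and quantum systems is known to keep the classical density nonnegative when the values of the hybrid Hamiltonian $\hH$ commute with one another (pure dephasing). This paper proves the converse, for semibounded Hamiltonians whose coupling is given by bounded operators. Unless $[\hH,\de\hH]=0$, some uncorrelated positive state develops a negative classical density at second or third order in time. Consequently, a real-analytic Hamiltonian preserves positivity if and only if it is of pure-dephasing type. Without analyticity, pure dephasing is equivalent to the preservation of positivity under every added classical Hamiltonian. For Hamiltonians of Schr\"odinger type, including bilinearly coupled oscillators, positivity is preserved only in the absence of coupling. Finally, the thermal state of the spin--boson model is shown to acquire negative values immediately.
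\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

This paper is concerned with the sign of the classical probability density when a classical system is coupled reversibly to a quantum one. A basic consistency requirement on such a coupling is that both subsystems possess a state at all times: a positive density matrix on one side and a nonnegative phase-space distribution on the other \cite{BoTr,Terno}. The requirement is hard to meet. For instance, the quantum--classical Liouville equation of chemical physics can produce negative marginal densities \cite{GuSc}. Here we examine a model in which the quantum half of the requirement holds automatically, and we determine when the classical half holds too.

\subsection{Koopman wavefunctions and hybrid densities}

Sudarshan \cite{Sudarshan} proposed to couple the two theories by describing the classical system through a Koopman wavefunction \cite{Koopman}. Bondar, Gay-Balmaz and Tronci \cite{BoGBTr} combined this idea with van Hove's prequantization \cite{VanHove} and arrived at the \emph{quantum--classical wave equation}
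\begin{equation}\label{wave}
\ii\hbar\,\partial_t\Upsilon=\hL_{\hH}\Upsilon\,,\qquad
\hL_{\hH}\Upsilon:=\ii\hbar\{\hH,\Upsilon\}+\big(\hH-p_i\partial_{p_i}\hH\big)\Upsilon\,.
\end{equation}
The unknown $\Upsilon(t,z)$ depends on the classical point $z=(q,p)\in T^*Q$ and takes values in the quantum Hilbert space $\sH$, on which the Hamiltonian $\hH(z)$ acts. Expectation values are computed from the \emph{hybrid density operator}
\begin{equation}\label{Dhat}
\hD=\Upsilon\Upsilon^\dagger+\partial_{p_i}\big(p_i\Upsilon\Upsilon^\dagger\big)+\ii\hbar\{\Upsilon,\Upsilon^\dagger\}\,.
\end{equation}
Its phase-space integral is the quantum density matrix $\int\Upsilon\Upsilon^\dagger$, which is positive. Its trace $\rho_c=\Tr\hD$ is the classical density, which has no evident sign.

\subsection{The positivity problem}

Gay-Balmaz and Tronci \cite[\S5.5]{GBTr20}, extending a two-level result from \cite{BoGBTr}, proved that $\hD\geq0$ at time zero implies $\rho_c\geq0$ at all times, provided that $\hH(z)$ is a function of mutually commuting quantum observables. Such Hamiltonians are said to be of \emph{pure-dephasing} type; their dynamics was studied further in \cite{MaRiTr}. The same paper \cite[\S5.1--5.3]{GBTr20} asks what happens otherwise, and in particular for the Hamiltonians of \emph{Schr\"odinger type}
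\begin{equation}\label{Schr}
\hH=-\frac{\hbar^2}{2m}\Delta_x+\frac{|p|^2}{2m_c}+V(q,x)\,,\qquad \sH=L^2(M)\,.
\end{equation}
In that case the question also concerns the joint density ${\cal D}(z,x)$, the diagonal of the kernel of $\hD(z)$.

Negative eigenvalues of $\hD$ were observed in an example in \cite{BoGBTr}. The possibility that $\rho_c$ itself becomes negative was raised there by analogy with Wigner functions, and it is mentioned in the review \cite{Terno}. However, we know of no earlier proof or example. The question is recorded as open in \cite{GBTr22a,GBTr22b}, where it motivates a nonlinear modification of \eqref{wave}, and the recent account \cite{GBTr26} still reports pure dephasing as the only settled case. The present paper deals with the linear equation \eqref{wave} only.

\subsection{Outline and results}

Section \ref{sec:setting} introduces the admissible Hamiltonians. They are sums of a semibounded quantum Hamiltonian and a smooth function with values in the bounded operators. The quantum Hilbert space may have any dimension.

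Section \ref{sec:Madelung} uses the Madelung transform to expand $\rho_c$ in time. The mechanism behind our results appears there. A Koopman wavefunction can have a tail on which its classical density vanishes identically. Classical dynamics never detects this tail, whereas a noncommuting coupling converts it into a density whose sign is controlled by the slope of the amplitude.

Section \ref{sec:class} contains the main result, Theorem \ref{main}. Positivity can be preserved only if
\[
[\hH,\de\hH]=0\,.
\]
For real-analytic Hamiltonians this condition is also sufficient and is equivalent to pure dephasing, so that the family found in \cite{GBTr20} is the only one. For smooth Hamiltonians, pure dephasing is equivalent to the preservation of positivity by $\hH+K$ for all classical Hamiltonians $K$. In addition, Theorem \ref{strong} shows that the conditions $\hD\geq0$ and $\rho_c\geq0$, each taken on its own, are invariant only in the absence of coupling.

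Section \ref{sec:examples} answers the question for the Hamiltonians \eqref{Schr} and treats the thermal state of the spin--boson model. It also shows that neither analyticity nor semiboundedness can be dropped from the corresponding statements.

\section{The quantum--classical wave equation}\label{sec:setting}

\subsection{Hybrid Liouvillians and positive states}

Let $Q$ be a connected manifold of dimension $n\geq1$ and let $\sH$ be separable. We write $\{f,g\}=\partial_{q^i}f\,\partial_{p_i}g-\partial_{p_i}f\,\partial_{q^i}g$ and $X_hf=\{f,h\}$. Integrals and divergences refer to the Liouville measure. The operator \eqref{Dhat} is characterized by the identity\footnote{Some formulas in the literature display the second term of \eqref{Dhat} with the opposite sign. Ours is the sign dictated by \eqref{pairing}, and it agrees with the momentum map in \cite[\S2.4]{GBTr20}.}
\begin{equation}\label{pairing}
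\int\langle\Upsilon|\hL_G\Upsilon\rangle=\int\Tr(G\hD)
\end{equation}
for compactly supported operator-valued functions $G$. For a scalar wavefunction $\Psi$ we denote \eqref{Dhat} by $\rho(\Psi)$. An \emph{uncorrelated} state is one of the form $\Psi(z)\psi$, with $\psi\in\sH$ a unit vector. It has $\hD=\rho(\Psi)\,\psi\psi^\dagger$.

We take two facts from \cite[\S2.1, \S3.2, \S3.4]{GBTr20}. First, for scalar functions,
\begin{equation}\label{Lie}
[\hL_h,\hL_g]=\ii\hbar\,\hL_{\{h,g\}}\,.
\end{equation}
Second, let $\Ham$ be the group of diffeomorphisms generated by compactly supported, time-dependent scalar Hamiltonians. For $\eta\in\Ham$, the propagator $U_\eta$ of \eqref{wave} for a generating Hamiltonian satisfies
\begin{equation}\label{equiv}
U_\eta^\dagger\hL_{\hH}U_\eta=\hL_{\hH\circ\eta}\,,\qquad \hD(U_\eta\Upsilon)=\hD(\Upsilon)\circ\eta^{-1}\,,
\end{equation}
and it acts as the identity outside a compact set. On $\Ham$ these relations follow by integrating \eqref{Lie}, so they need no assumption on the topology of $Q$.

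\begin{definition}[Positivity]
A \emph{state} is a smooth square-integrable map $\Upsilon:T^*Q\to\sH$. It is \emph{positive} if $\hD(z)\geq0$ for all $z$. A Hamiltonian \emph{preserves positivity} if every positive initial state yields $\rho_c(t,z)\geq0$ for all $t\geq0$ and all $z$.
\end{definition}
Normalization has no bearing on signs and will be ignored.

\subsection{Admissible Hamiltonians}

\begin{definition}[Admissibility]
The Hamiltonian $\hH(z)=\hH_Q+\hV(z)$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[\rm(H1)] $\hH_Q$ is self-adjoint and bounded below, and $\hV$ is a norm-smooth function with values in the bounded Hermitian operators.
\item[\rm(H2)] Some core $\sS$ of $\hH_Q$ is invariant under $\hH_Q$ and under every operator obtained by pairing $\hV$ with a compactly supported distribution on $T^*Q$, in particular under the derivatives of $\hV$ at any point.
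\item[\rm(H3)] $\|\{\hV,\Theta\}\|\leq C\,\Theta$ for some smooth proper function $\Theta\geq1$ on $T^*Q$.
\end{enumerate}
\end{definition}
The classical energy is included in $\hV$, and no uniform bound on $\|\hV(z)\|$ is assumed. Condition (H2) is automatic if $\hH_Q$ is bounded, hence for finite-level systems. Condition (H3) prevents escape to infinity in finite time. Admissibility is unaffected by composition with $\eta\in\Ham$ and by the addition of a real $K\in C_c^\infty(T^*Q)$.

Fix $z_0\in T^*Q$ and set $\hW(z)=\hH(z)-\hH(z_0)$. We say that $\hH$ is \emph{pure dephasing} if the operators $\hW(z)$ commute with one another and with the unitary group of $\hH(z_0)$. In other words, all values of $\hH$ commute. We say that $\hH$ is \emph{uncoupled} if each $\hW(z)$ is a multiple of the identity.

Solutions of \eqref{wave} are understood in the interaction picture with respect to $\hH_Q$. The next lemma is proved in Appendix \ref{app:energy}.

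\begin{lemma}[Short-time expansion]\label{wp}
Let $\hH$ be admissible.
\begin{enumerate}
\item[\rm(i)] Each state $\Upsilon_0$ launches a unique global solution $\Upsilon$, smooth in $z$ and of constant $L^2$ norm. The propagation speed is locally bounded, and $\Upsilon_0\mapsto\Upsilon(t)$ is continuous for $C^\infty$ convergence on compact sets.
\item[\rm(ii)] Let $\Xi$ solve \eqref{wave} up to a residual $\cal E$. Suppose that $\partial_z^\alpha{\cal E}$ and $\partial^\alpha_z(\Xi(0)-\Upsilon_0)$ are $O((t+|z-z_0|)^{k-|\alpha|})$ for $|\alpha|\leq n+2$. Then $\Upsilon-\Xi$ and its first $z$-derivatives are $O(t^{k-n-2})$ at $(t,z_0)$ as $t\downarrow0$.
\item[\rm(iii)] If $\Upsilon_0$ takes values in a finite-dimensional subspace of $\sS$, then $\hD(t,z_0)$ has an asymptotic expansion in powers of $t$. Its coefficients are found by differentiating \eqref{wave} formally, and each depends on finitely many Taylor coefficients of $\hH$ and $\Upsilon_0$ at $z_0$.
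\end{enumerate}
\end{lemma}
Time derivatives at $t=0$ are meant in the sense of (iii).

\section{Madelung transform and short-time dynamics}\label{sec:Madelung}

\subsection{Time derivatives of the classical density}

Let $\Psi=Re^{\ii S/\hbar}$ with $R$ and $S$ smooth and real, and introduce the vector field
\[
Y=p_i\partial_{p_i}+X_S\,,\qquad \operatorname{div}Y=n\,.
\]
Substitution in \eqref{wave} and \eqref{Dhat} gives, for real $h$,
\begin{equation}\label{Mad}
\hL_h\Psi=\big((h-Yh)R+\ii\hbar X_Rh\big)e^{\ii S/\hbar},\qquad \rho(\Psi)=R^2+\operatorname{div}(R^2Y)\,.
\end{equation}
If $g$ is real with compact support, an integration by parts yields
\begin{align}
\operatorname{Re}\int\overline{\hL_h\Psi}\,\hL_g\Psi&=\int R^2(h-Yh)(g-Yg)+\hbar^2(X_Rh)(X_Rg)\nonumber\\
&=\int g\,\big((h-Yh)\rho(\Psi)+\sN h\big)\,,\label{anti}
\end{align}
where $\sN h:=R^2(Y-Y^2)h-\hbar^2X_R^2h$. Since $X_RR=0$, wherever $R>0$ we have
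\begin{equation}\label{N}
\sN=R^2\big(Y-Y^2-\hbar^2X_\ell^2\big)\,,\qquad \ell=\log R\,.
\end{equation}
The operator $\sN$ annihilates constants. It need not vanish where $\rho(\Psi)$ does, and this is the source of negativity.

In the next statement all quantum operators are symmetric on $\sS$ and leave $\sS$ invariant. For a unit vector $\psi\in\sS$ we put
\[
c(A,B)=\ii\hbar^{-1}\langle\psi|[A,B]\psi\rangle\,.
\]
The symbol $\equiv$ means equality up to a linear differential expression in $\rho(\Psi)$, whose coefficients are polynomials in $p$ and in the derivatives of $S$ and of the functions $h_a$ below.

\begin{proposition}[Time derivatives]\label{deriv}
Let $\hH=\sum_{a\geq0}h_a(z)A_a$ be a finite sum with real $h_a$ and $h_0=1$, and let $\Upsilon_0=\Psi\psi$. At $t=0$ one has $\partial_t\rho_c\equiv0$ and, for any bounded $B$,
\begin{equation}\label{d12}
\partial_t\Tr(B\hD)\equiv\sum_{a}c(A_a,B)\,\sN h_a\,,\qquad
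\partial_t^2\rho_c\equiv\sum_{a,b\geq1}c(A_a,A_b)\{h_b,\sN h_a\}\,.
\end{equation}
If the operators $A_a$ with $a\geq1$ commute, then $\partial_t^2\rho_c\equiv0$ and
\begin{equation}\label{d3}
\partial_t^3\rho_c\equiv\sum_{a,b\geq1}c(A_a,\dot A_b)\{h_b,\sN h_a\}\,,\qquad \dot A_b:=\ii\hbar^{-1}[A_0,A_b]\,.
\end{equation}
\end{proposition}
\paragraph{Proof.}
For $G=\sum_b g_bB_b$ with real compactly supported $g_b$, relation \eqref{Lie} gives
\begin{equation}\label{comm}
\frac{\ii}{\hbar}[\hL_{\hH},\hL_G]=\frac12\sum_{a,b}\hL_{\{g_b,h_a\}}(A_aB_b+B_bA_a)
+\frac{\ii}{2\hbar}\sum_{a,b}\big(\hL_{h_a}\hL_{g_b}+\hL_{g_b}\hL_{h_a}\big)[A_a,B_b]\,.
\end{equation}
By \eqref{pairing} and \eqref{anti}, the expectation of \eqref{comm} in the state $\Psi\psi$ is
\begin{equation}\label{expect}
\sum_{a,b}c(A_a,B_b)\int g_b\,\sN h_a\,,
\end{equation}
up to terms linear in $\rho(\Psi)$. Let $F$ be a real test function. The choice $G=FB$ proves the first formula in \eqref{d12}, and $B=1$ gives $\partial_t\rho_c\equiv0$.

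For $G=F$, the right-hand side of \eqref{comm} equals $\hL_{G_1}$ with $G_1=\sum_{b\geq1}\{F,h_b\}A_b$. Hence $\int F\partial_t^2\rho_c$ is the expectation of \eqref{comm} for $G=G_1$. The second formula in \eqref{d12} now follows from \eqref{expect} and $\int\{F,h\}u=\int F\{h,u\}$.

If the $A_a$ with $a\geq1$ commute, then \eqref{comm} with $G=G_1$ equals $\hL_{G_2}$, where
\[
G_2=\sum_{b\geq1}\{F,h_b\}\dot A_b+\sum_{b,b'\geq1}\{\{F,h_b\},h_{b'}\}A_bA_{b'}\,.
\]
We apply \eqref{expect} to $G_2$. The terms with $a=0$ vanish because $\sN1=0$, and the products $A_bA_{b'}$ commute with the remaining $A_a$. This leaves \eqref{d3}.\qed

\subsection{Wavefunctions with an invisible tail}\label{sec:test}

We now construct positive states to which Proposition \ref{deriv} applies with no error term. The construction uses a radial integration, as does the thermal wavefunction of \cite{BoGBTr}.

Choose a chart centered at $q_*\in Q$ and a Riemannian metric on $Q$ that is Euclidean near $q_*$ in this chart. Let $z_*=(q_*,p_*)$ with $p_*=(2,0,\dots,0)$. Take a smooth even function $\varrho\geq0$ on $\mathbb R$, supported in $[-1,1]$, with $\varrho(0)>0$. Define $r>0$ by
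\begin{equation}\label{r}
r(s)^2=\int_0^1\tau^n\varrho(\tau s)\,\de\tau\,,\qquad\text{so that}\qquad (n+1)r^2+s\,(r^2)'=\varrho\,.
\end{equation}
The function $r$ is smooth and even, and $r^2$ is a multiple of $s^{-n-1}$ for $s\geq1$. For $\mu\in\mathbb R$, let $f_\mu\in C_c^\infty(Q)$ be real and equal to $e^{\mu q^1}$ near $q_*$. Then
\begin{equation}\label{test}
\Psi_\mu=f_\mu(q)\,r(|p|)
\end{equation}
is smooth and square-integrable. By \eqref{Mad} with $S=0$,
\[
\rho(\Psi_\mu)=f_\mu(q)^2\varrho(|p|)\,.
\]
This density is nonnegative, has compact support, and vanishes near $z_*$. On the other hand, $R_*:=\Psi_\mu(z_*)=r(2)$ is positive and independent of $\mu$.

These states can be moved by canonical transformations. The required freedom is provided by the following standard lemma, proved in Appendix \ref{app:jets}. A curve is \emph{regular} if its velocity is nonzero.

\begin{lemma}[Transitivity]\label{jets}
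The group $\Ham$ acts transitively on ordered pairs of distinct points, and on the $2$-jets of regular curves.
\end{lemma}

\begin{proposition}[Leading terms]\label{lead}
Let $\hH$ be admissible, let $\gamma$ be a regular curve with $\gamma(0)=z$, and let $\hH',\hH''$ be the first two derivatives of $\hH(\gamma(s))$ at $s=0$. There is $\eta\in\Ham$ such that, for every unit $\psi\in\sS$, the positive initial states $(U_\eta\Psi_\mu)\psi$ satisfy $\hD=0$ and $\partial_t\rho_c=0$ at $(0,z)$. At the same point, as $|\mu|\to\infty$,
\begin{align}
\partial_t\Tr(B\hD)&=-\hbar^2R_*^2\,\mu^2\,c(\hH'',B)+O(\mu)\,,\label{L1}\\
\partial_t^2\rho_c&=2\hbar^2R_*^2\,\mu^3\,c(\hH'',\hH')+O(\mu^2)\,.\label{L2}
\end{align}
If the derivatives of $\hH$ of positive order at $z$ commute with one another, then $\partial_t^2\rho_c=0$ and
\begin{equation}\label{L3}
\partial_t^3\rho_c=-2R_*^2\,\mu^3\,\big\langle\psi\big|[\hH'',[\hH(z),\hH']]\psi\big\rangle+O(\mu^2)\,.
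\end{equation}
\end{proposition}
\paragraph{Proof.}
By Lemma \ref{jets} and \eqref{equiv}, we may replace $\hH$ by $\hH\circ\eta$ and assume that $z=z_*$ and that the prime denotes $\partial_{p_1}$. By Lemma \ref{wp}(iii), we may also replace $\hH$ by a Taylor polynomial of high degree at $z_*$. Proposition \ref{deriv} then applies with $A_0=\hH(z_*)$, and its relations are equalities near $z_*$, where $\rho(\Psi_\mu)=0$.

Near $z_*$ we have $\ell=\mu q^1+\log r(|p|)$, so that $X_\ell=-\mu\partial_{p_1}+X_{\log r}$, while $Y$ does not depend on $\mu$. By \eqref{N}, $\sN h=R^2P_h$, where $P_h$ is a quadratic polynomial in $\mu$ with leading term $-\hbar^2\mu^2h''$. Moreover, $\{h_b,R^2\}=2R^2X_\ell h_b$. Therefore, at $z_*$,
\[
\sN h_a=-\hbar^2R_*^2\mu^2h_a''+O(\mu)\,,\qquad
\{h_b,\sN h_a\}=2\hbar^2R_*^2\mu^3\,h_a''\,h_b'+O(\mu^2)\,.
\]
Inserting these in \eqref{d12} and \eqref{d3} gives the result.\qed

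\section{Hamiltonians preserving positivity}\label{sec:class}

\subsection{Two commutator lemmas}

Commutators are taken on $\sS$, and subscripts on $\hH$ denote derivatives in a chart. A commutator with at most one unbounded factor can be differentiated in $z$ after pairing with vectors of $\sS$. We shall also use the following consequence of $\sS$ being a core. If $B$ is bounded and Hermitian and $T=[\hH(z),B]$ is bounded, then this relation extends to the domain of $\hH(z)$, and
\begin{equation}\label{Heis}
\frac{\de}{\de s}\,e^{\ii s\hH(z)}Be^{-\ii s\hH(z)}=\ii\,e^{\ii s\hH(z)}Te^{-\ii s\hH(z)}\,.
\end{equation}

The first lemma is a variant of the Kleinecke--Shirokov theorem \cite{Kleinecke,Shirokov}. The second belongs to the classical subject of operator functions commuting with their derivatives \cite{Campbell,HoMeSc}. We prove both in the form needed here.

\begin{lemma}[Double commutators]\label{KS}
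Let $A$ and $B$ be symmetric operators preserving $\sS$, with $A$ bounded and $B$ bounded below. If $[A,[A,B]]=0$, then $[A,B]=0$.
\end{lemma}
\paragraph{Proof.}
We may assume $B\geq0$. For a polynomial $P$ one has $BP(A)=P(A)B+P'(A)[B,A]$. Hence, for $\psi\in\sS$,
\[
0\leq\big\langle P(A)\psi\,\big|\,P(A)B\psi+P'(A)[B,A]\psi\big\rangle\,.
\]
Letting $P$ run through the Taylor polynomials of $x\mapsto e^{\ii sx}$, we obtain
\[
\langle\psi|B\psi\rangle+\ii s\langle\psi|[B,A]\psi\rangle\geq0\qquad\text{for all real }s\,.
\]
Thus $\langle\psi|[B,A]\psi\rangle=0$, and polarization concludes the proof.\qed

\begin{lemma}[Commuting derivatives]\label{Taylor}
Let $\hH$ be admissible. The identities below are understood to hold throughout a chart, with all operators evaluated at the same point.
\begin{enumerate}
\item[\rm(i)] If $[\hH_i,\hH_j]=[\hH_i,\hH_{jk}]=0$ for all $i,j,k$, then $[\hH_\alpha,\hH_\nu]=0$ for all nonzero multi-indices $\alpha,\nu$.
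\item[\rm(ii)] If $[\hH,\hH_i]=0$ for all $i$, then $[\hH_\alpha,\hH_\nu]=0$ for all multi-indices.
\end{enumerate}
\end{lemma}
\paragraph{Proof.}
(i) We use induction on $d=|\alpha|+|\nu|$, the cases $d\leq3$ being given. Let $d\geq4$. Differentiating the relations of order $d-1$ gives
\[
[\hH_{\alpha+e_j},\hH_\nu]=-[\hH_\alpha,\hH_{\nu+e_j}]\qquad(|\alpha|+|\nu|=d-1,\ \ \alpha,\nu\neq0)\,.
\]
It is therefore enough to consider $T=[\hH_i,\hH_{\nu+e_j}]=-[\hH_{ij},\hH_\nu]$ with $|\nu|=d-2$. By induction, $\hH_i$ commutes with $\hH_{ij}$ and with $\hH_\nu$, hence with $T$. Lemma \ref{KS} gives $T=0$.

(ii) Differentiation gives $[\hH_j,\hH_i]+[\hH,\hH_{ij}]=0$. The first term is antisymmetric in $i,j$ and the second is symmetric, so both vanish. A further differentiation shows that $T=[\hH,\hH_{ijk}]=-[\hH_k,\hH_{ij}]$ is bounded. By \eqref{Heis}, $\hH_k$ and $\hH_{ij}$ commute with $e^{\ii s\hH}$, and so does $T$. Using \eqref{Heis} again,
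\[
e^{\ii s\hH}\hH_{ijk}e^{-\ii s\hH}=\hH_{ijk}+\ii sT\,.
\]
The left-hand side is bounded in $s$, so $T=0$ and (i) applies. Finally, $[\hH,\hH_{\alpha+e_i}]=-[\hH_i,\hH_\alpha]=0$ by induction on $|\alpha|$.\qed

\subsection{The onset of negativity}

\begin{proposition}[Negative densities]\label{onset}
Let $\hH$ be admissible, and suppose that $[\hH,\de\hH]$ does not vanish identically on an open set $\cal O$. Then there are a point $z\in\cal O$ and an uncorrelated positive initial state, with smooth compactly supported density, such that
\[
\rho_c(t,z)=-\kappa\,t^k+O(t^{k+1})\qquad\text{for some }\kappa>0\text{ and }k\in\{2,3\}\,.
\]
There is also an uncorrelated initial state whose classical density is strictly positive everywhere and later takes a negative value.
\end{proposition}
\paragraph{Proof.}
We may assume that $\cal O$ is a chart. Suppose first that $[\hH',\hH'']\neq0$ for some regular curve in $\cal O$. Choose $\psi$ with $c(\hH'',\hH')\neq0$. Since \eqref{L2} is cubic in $\mu$, it is negative for a suitable $\mu$. This is the case $k=2$.

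Suppose instead that $[\hH',\hH'']=0$ for every regular curve in $\cal O$. The curves $z+sv+s^2w/2$ give $[\hH_v,\hH_{vv}+\hH_w]=0$ for all $v,w$. Hence $[\hH_i,\hH_j]=0$ and $[\hH_v,\hH_{vv}]=0$ on $\cal O$. Differentiating the first relation shows that $[\hH_i,\hH_{jk}]$ is totally symmetric in its indices, and then the second shows that it vanishes. By Lemma \ref{Taylor}(i), formula \eqref{L3} is available at every point of $\cal O$.

Choose $z\in\cal O$ and $v$ with $[\hH,\hH_v]\neq0$ at $z$. By Lemma \ref{KS}, $[\hH_v,[\hH,\hH_v]]\neq0$. Consequently, for at least one of the choices $w=0$ and $w=v$, the symmetric operator
\[
[\hH'',[\hH,\hH']]=[\hH_{vv}+\hH_w,[\hH,\hH_v]]
\]
is nonzero. Choose $\psi$ in which it has nonzero expectation, and then $\mu$ making \eqref{L3} negative. This is the case $k=3$.

For the last assertion, take $f_\mu$ strictly positive and square-integrable, without changing it near $q_*$. The expansion at $z$ is unaffected, so we can fix $t>0$ with $\rho_c(t,z)<0$. Now replace $\varrho(s)$ in \eqref{r} by $\varrho(s)+\epsilon e^{-s^2}$. The new wavefunction is square-integrable and has strictly positive density. By Lemma \ref{wp}(i), $\rho_c(t,z)$ remains negative for small $\epsilon>0$.\qed

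\subsection{The classification theorem}

\begin{theorem}[Classification]\label{main}
For an admissible Hamiltonian $\hH$, consider the following properties.
\begin{enumerate}
\item[\rm(a)] $\hH$ is pure dephasing.
\item[\rm(b)] $\hH+K$ preserves positivity for every real $K\in C_c^\infty(T^*Q)$.
\item[\rm(c)] $\hH$ preserves positivity.
\item[\rm(d)] $[\hH,\de\hH]=0$ on $T^*Q$.
\item[\rm(e)] For every positive initial state, every $z$ and every $k$, the negative part of $\rho_c(t,z)$ is $O(t^k)$ as $t\downarrow0$.
\end{enumerate}
Then
\[
{\rm(a)}\iff{\rm(b)}\implies{\rm(c)}\implies{\rm(d)}\iff{\rm(e)}\,.
\]
If $Q$ and $\hV$ are real-analytic, all five properties are equivalent.
\end{theorem}
\paragraph{Proof.}
(a)$\Rightarrow$(c). This is essentially the result of \cite[\S5.5]{GBTr20}; we include a proof in the present setting. Removing the factor $e^{-\ii t\hH(z_0)/\hbar}$ does not change $\rho_c$ and replaces $\hH$ by $\hW$. The values of $\hW$ generate a commutative unital $C^*$-algebra $C(\Sigma)$. For $\xi\in\Sigma$, let $\eta^\xi_t$ be the flow of the scalar Hamiltonian $\hW(\cdot)(\xi)$. These flows are complete, uniformly in $\xi$, by (H3).

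Given a test function $F\geq0$, set $F_t(z)(\xi)=F(\eta_t^\xi(z))$. This is a smooth, compactly supported function of $z$, with values in the positive elements of the algebra, and $\partial_tF_t=\{F_t,\hW\}$. Relation \eqref{Lie} holds for functions with values in a commutative algebra. Hence $\int\langle\Upsilon(s)|\hL_{F_{t-s}}\Upsilon(s)\rangle$ does not depend on $s$, and
\[
\int F\rho_c(t)=\int\Tr\big(F_t\,\hD(0)\big)\geq0\,.
\]

Since $\hH+K$ is pure dephasing whenever $\hH$ is, we also obtain (a)$\Rightarrow$(b). The implications (b)$\Rightarrow$(c)$\Rightarrow$(e) are trivial, and (e)$\Rightarrow$(d) is Proposition \ref{onset}.

(d)$\Rightarrow$(e). Fix $z_0$. Let $\hW_k$ be the Taylor polynomial of degree $k$ of $\hW$ at $z_0$, and let $\chi$ be a cutoff equal to one near $z_0$. By Lemma \ref{Taylor}(ii) and \eqref{Heis}, the admissible Hamiltonian $\hH(z_0)+\chi\hW_k$ is pure dephasing. Its solution with the given initial state therefore has a nonnegative classical density. That solution satisfies \eqref{wave} up to a residual vanishing to order $k$ at $z_0$. Lemma \ref{wp}(ii) gives $\rho_c(t,z_0)\geq-Ct^{k-n-2}$, and $k$ is arbitrary.

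(d)$\Rightarrow$(a) in the analytic case. The functions $[\hW(z),\hW(z')]$ and $[\hW(z),e^{\ii s\hH(z_0)}]$ are analytic in $(z,z')$ and in $z$, respectively. By Lemma \ref{Taylor}(ii) and \eqref{Heis}, they vanish to infinite order at $z=z'=z_0$. Since $T^*Q$ is connected, they vanish identically.

The remaining implication (b)$\Rightarrow$(a) is proved in the next section.\qed

\subsection{Averaging along fast classical orbits}

A large classical Hamiltonian brings distant values of $\hH$ into contact. We use this to turn the local condition (d) into the global condition (a).

In a Darboux chart with coordinates $(q^1,p_1,y)$, choose a relatively compact polydisc $\cal O$ and a function $K\in C_c^\infty(T^*Q)$ equal to $((q^1)^2+p_1^2)/2$ near the closure of $\cal O$. The flow $\eta_s$ of $K$ is $2\pi$-periodic on $\cal O$. We denote by an overline the average over this flow.

\begin{lemma}[Averaging]\label{average}
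If an admissible Hamiltonian $G=\hH_Q+\hV$ has property {\rm(b)}, then $[\overline G,\de\overline G]=0$ on $\cal O$.
\end{lemma}
\paragraph{Proof.}
Suppose that this fails on an invariant open set ${\cal O}'$ with compact closure in $\cal O$. Let $\chi\in C_c^\infty({\cal O})$ be invariant and equal to one on ${\cal O}'$. The Hamiltonian $\hH_Q+\overline{\chi\hV}$ is admissible. By Proposition \ref{onset}, there are a positive state $\Upsilon_0$ and a point $z\in{\cal O}'$ such that its solution $\Xi$ has negative classical density at $(t,z)$ for all small $t>0$.

Now solve \eqref{wave} for $G+K/\epsilon$ with initial state $\Upsilon_0$, and remove the propagator of $K/\epsilon$. By \eqref{equiv}, the resulting function $\Upsilon^\epsilon$ solves the equation with Hamiltonian $G\circ\eta_{t/\epsilon}$. By (b), its classical density is nonnegative. The propagation speed in ${\cal O}'$ is bounded independently of $\epsilon$. Thus, for a small $t>0$ independent of $\epsilon$, neither $\Upsilon^\epsilon(t)$ nor $\Xi(t)$ changes near $z$ if we replace $\hV$ by $\chi\hV$ and $\Upsilon_0$ by $\chi\Upsilon_0$.

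After this replacement, Duhamel's formula in the interaction picture reads
\[
\Upsilon^\epsilon(t)-\Xi(t)=\int_0^tP^\epsilon(t,s)\,\Phi(s,s/\epsilon)\,\de s\,.
\]
Here $\Phi(s,\sigma)$ is continuous with values in every Sobolev space $H^k$, and is $2\pi$-periodic with zero mean in $\sigma$. By \eqref{energy}, the propagators $P^\epsilon(t,s)$ are bounded on $H^k$ and Lipschitz in $s$ as maps $H^{k+1}\to H^k$, uniformly in $\epsilon$. Freezing the slow variable $s$ on each interval of length $2\pi\epsilon$ shows that this interval contributes $o(\epsilon)$, uniformly. The last incomplete interval contributes $O(\epsilon)$. Therefore $\Upsilon^\epsilon(t)\to\Xi(t)$ in $C^1$, which contradicts the signs of the two densities at $(t,z)$.\qed

\paragraph{Proof of (b)$\Rightarrow$(a).}
By \eqref{equiv}, property (b) passes from $\hH$ to $\hH\circ\zeta$ for every $\zeta\in\Ham$. Let $\gamma\subset\cal O$ be a nontrivial orbit of $\eta_s$ in the plane $y=0$. Near $\gamma$ we use canonical polar coordinates $(\theta,I,y)$, with $\{\theta,I\}=1$ and $I=0$ on $\gamma$. The generating Hamiltonians below are cut off away from $\gamma$.

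Let $\zeta$ be the time-one map of $a(\theta)I^2/2$, with $a$ an arbitrary smooth function on the circle. It fixes $\gamma$ pointwise, and its differential there sends $\partial_I$ to $\partial_I+a\partial_\theta$. Hence, on $\gamma$,
\[
\overline{\hH\circ\zeta}=\overline{\hH}\,,\qquad
\partial_I\overline{\hH\circ\zeta}=\partial_I\overline{\hH}+\frac1{2\pi}\oint a\,\partial_\theta\hH\,\de\theta\,.
\]
We apply Lemma \ref{average} to $\hH$ and to $\hH\circ\zeta$, and subtract. Since $a$ is arbitrary, $\overline{\hH}|_\gamma$ commutes with $\partial_\theta\hH$ at every point of $\gamma$. It follows that
\begin{equation}\label{avcomm}
\big[\,\overline{\hH}|_\gamma\,,\hH(z_2)-\hH(z_1)\big]=0\qquad\text{for all }z_1,z_2\in\gamma\,.
\end{equation}

Next, let $\zeta_s$ be the flow of $b(\theta)I$, where $b\geq0$ vanishes only at $z_1$. It maps $\gamma$ onto itself and drives every point of $\gamma$ to $z_1$ as $s\to\infty$. Applying \eqref{avcomm} to $\hH\circ\zeta_s$ shows that $\overline{\hH\circ\zeta_s}|_\gamma$ commutes with $\hH(z_2)-\hH(z_1)$. In the limit,
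\[
[\hH(z_1),\hH(z_2)-\hH(z_1)]=0\,.
\]
By Lemma \ref{jets}, this holds for all $z_1,z_2\in T^*Q$. Taking differences, each $\hW(z)$ commutes with every $\hH(z_1)$, and hence with every $\hW(z_1)$. Together with \eqref{Heis}, this gives (a).\qed

\subsection{Invariance of the sign conditions}

Property (c) assumes $\hD\geq0$ and concludes only $\rho_c\geq0$. The next result shows that neither side can be changed to match the other, even for pure dephasing.

\begin{theorem}[Invariant sign conditions]\label{strong}
For an admissible Hamiltonian $\hH$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\hH$ is uncoupled;
\item[\rm(ii)] $\hD\geq0$ at $t=0$ implies $\hD\geq0$ for all $t\geq0$;
\item[\rm(iii)] $\rho_c\geq0$ at $t=0$ implies $\rho_c\geq0$ for all $t\geq0$.
\end{enumerate}
\end{theorem}
\paragraph{Proof.}
In the uncoupled case, $\hD$ evolves by a classical flow and a unitary conjugation \cite[\S5.1]{GBTr20}, which gives (ii) and (iii). Otherwise, some first derivative $\hH_w(z)$ is not scalar. We shall use the following observation. If a bounded Hermitian operator $A$ preserves $\sS$ and is not scalar, then some unit vector $\phi\in\sS$ is not an eigenvector. Thus $A\phi=\lambda_0\phi+\lambda\phi'$, with $\lambda_0$ real, $\lambda>0$, and $\phi'\in\sS$ a unit vector orthogonal to $\phi$.

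To disprove (ii), note that $\hH''=\hH_{vv}+\hH_w$ or $\hH''=\hH_{vv}$ is not scalar, for any fixed $v\neq0$. Apply the observation to that operator and put $B=\phi\phi^\dagger$. For $\psi=(\phi\pm\ii\phi')/\sqrt2$, the number $c(\hH'',B)$ takes the two values $\lambda/\hbar$ and $-\lambda/\hbar$. With the positive one and large $\mu$, formula \eqref{L1} gives $\langle\phi|\hD(t,z)\phi\rangle<0$ for small $t>0$.

To disprove (iii), we may assume by Lemma \ref{jets} that $A=\partial_{q^1}\hH(z_*)$ is not scalar. With $\Psi_0$ as in \eqref{test} for $\mu=0$, take
\[
\Upsilon_0=\Psi_0\,u\,,\qquad u=\cos\vartheta\,\phi+\sin\vartheta\,\phi'\,,
\]
where $\vartheta$ is smooth and real, and equals $-(p_1-2)^2/2$ near $z_*$. For real wavefunctions, the density \eqref{Mad} is linear in $R^2$. Hence $\rho_c=\rho(\Psi_0)\geq0$, and $\rho_c(z_*)=0$. Near $z_*$ the state depends on $p$ only, so that
\[
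\hD=\Psi_0^2\,(Y\vartheta)\,\partial_\vartheta(uu^\dagger)\,,\qquad Y\vartheta=-p_1(p_1-2)\,.
\]
Relation \eqref{comm} with scalar $G$ gives $\partial_t\rho_c=\Tr\{\hH,\hD\}$. At $(0,z_*)$ this equals
\[
-2R_*^2\Tr\big(A(\phi\phi'^\dagger+\phi'\phi^\dagger)\big)=-4R_*^2\lambda<0\,,
\]
and so $\rho_c(t,z_*)<0$ for small $t>0$.\qed

\section{Examples}\label{sec:examples}

\subsection{Hamiltonians of Schr\"odinger type}

Consider \eqref{Schr} on a complete connected Riemannian manifold $M$, with $V$ smooth. Suppose that $V(q_0,\cdot)$ is bounded below, and that each $q$-derivative of $V$ of positive order is bounded in $x$, locally uniformly in $q$. Then (H1) and (H2) hold with $\hH_Q=-\hbar^2\Delta_x/2m+V(q_0,\cdot)$ and $\sS=C_c^\infty(M)$. Condition (H3) holds, for example, if $Q$ is compact, or if $Q=\mathbb R^n$ and $|\nabla_qV|\leq C(1+|q|)$. No analyticity is needed below, and we can include the unbounded bilinear coupling.

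\begin{corollary}[Schr\"odinger Hamiltonians]\label{cor}
Let $\hH$ be given by \eqref{Schr}. Assume either that it is admissible with $\sS=C_c^\infty(M)$, or that $Q$ and $M$ are Euclidean spaces and $V$ is a quadratic polynomial. If $V=V_C(q)+V_Q(x)$, then positive states remain positive. Otherwise, there is an uncorrelated positive state for which $\rho_c(t,\cdot)$ and ${\cal D}(t,\cdot,\cdot)$ both take negative values for all small $t>0$.
\end{corollary}
\paragraph{Proof.}
The first assertion is the uncoupled case. If $V$ is not such a sum, then for some $j$
\begin{equation}\label{dc}
\big[\partial_{q^j}V,[\hH,\partial_{q^j}V]\big]=\frac{\hbar^2}{m}\,|\nabla_x\partial_{q^j}V|^2\not\equiv0\,.
\end{equation}
In the admissible case Proposition \ref{onset} applies. The statement for $\cal D$ follows from $\rho_c=\int_M{\cal D}$.

In the quadratic case, take for $\sS$ the Schwartz space and use the Euclidean metric in \eqref{test}. The operator $\hL_{\hH}$ is quadratic in the coordinates and their derivatives, so its propagator is metaplectic \cite{Folland}. By \eqref{Lie}, conjugation by this propagator acts linearly on the span of
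\[
1\,,\qquad \hL_{q^j}=q^j+\ii\hbar\partial_{p_j}\,,\qquad \hL_{p_j}=-\ii\hbar\partial_{q^j}\,,\qquad x^k\,,\qquad\partial_{x^k}\,.
\]
The state $(U_\eta\Psi_\mu)\psi$ agrees with $\Psi_\mu\psi$ for $z$ outside a compact set. Hence every polynomial in these operators maps it into $L^2$. The same then holds for the solution, continuously in $t$. On compact sets of $z$, these operators control all derivatives. The solution is therefore smooth in $z$ with values in $\sS$, and by \eqref{wave} it is also smooth in $t$.

The computation of Proposition \ref{lead} thus applies. The derivatives of $\hH$ of positive order are affine functions of $x$, so they commute and \eqref{L3} holds. For the curve with $v=w=\partial_{q^j}$, the double commutator in \eqref{L3} is the positive constant \eqref{dc}. Any large $\mu>0$ gives the result.\qed

\subsection{The thermal state of the spin--boson model}

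Negativity is not confined to the states \eqref{test}. On $T^*\mathbb R$, let $E=(q^2+p^2)/2$ and
\[
\hH=E+\Omega\,\sigma_x+g\,q\,\sigma_z\,.
\]
The wavefunction used in \cite{BoGBTr,MaRiTr} to represent a thermal oscillator reads, in the present gauge and units,
\[
\Psi=Re^{\ii qp/2\hbar}\,,\qquad R^2=\frac{1-(1+\beta E)e^{-\beta E}}{2\pi\beta E^2}\,.
\]
Here $Y=(q\partial_q+p\partial_p)/2$, and \eqref{Mad} gives the Gaussian $\rho(\Psi)=\beta e^{-\beta E}/2\pi$.

\begin{proposition}[Thermal initial state]
If $g\,\Omega\,\langle\psi|\sigma_x\psi\rangle\neq0$, then the solution starting from $\Psi\psi$ has a classical density that takes negative values at every sufficiently small $t>0$.
\end{proposition}
\paragraph{Proof.}
We apply Proposition \ref{deriv} with $A_0=\Omega\sigma_x$, $(h_1,A_1)=(E,1)$ and $(h_2,A_2)=(q,g\sigma_z)$. The only nonzero coefficient in \eqref{d3} is
\[
\kappa:=c(A_2,\dot A_2)=4g^2\Omega\hbar^{-2}\langle\psi|\sigma_x\psi\rangle\,.
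\]
In this proof, $\approx$ means equality up to $O(e^{-\beta E/2})$ as $E\to\infty$. Then $\partial_t^j\rho_c\approx0$ at $t=0$ for $j\leq2$. From \eqref{N} and $X_\ell\approx-X_E/E$ we find
\[
\sN q\approx\frac{q}{2\pi\beta E^2}\Big(\frac14+\frac{\hbar^2}{E^2}\Big),\qquad
\partial_t^3\rho_c\approx\kappa\,\partial_p\sN q\approx-\frac{\kappa\,qp}{4\pi\beta E^3}\Big(1+\frac{8\hbar^2}{E^2}\Big).
\]

Next we claim that $|\partial_t^4\rho_c|\leq C(1+E)^k$ for $0\leq t\leq1$ and some $k$. The commutators of $\hL_{\hH}$ with $q,p,\partial_q,\partial_p$ are affine in these four operators, with constant matrix coefficients. By Gronwall's inequality, the propagator is bounded in each norm $\sum_{|\alpha|+|\nu|\leq j}\|z^\alpha\partial^\nu\Upsilon\|_{L^2}$. By finite propagation speed, the solution on $|z|\leq L$, with $L\geq1$, is unchanged if the initial state is cut off at a radius $CL$. The norms of the truncated state grow polynomially in $L$. The claim follows from Sobolev's inequality and \eqref{wave}.

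Finally, fix $0<\delta<1/(k+2)$ and choose $z$ with $E=t^{-\delta}$ and $qp=E\operatorname{sgn}\kappa$. For some $\kappa'>0$, Taylor's formula gives
\[
\rho_c(t,z)\leq-\kappa'\,t^{3+2\delta}+Ct^{4-k\delta}+Ce^{-\beta t^{-\delta}/2}\,,
\]
which is negative for small $t$.\qed

\subsection{Sharpness of the hypotheses}\label{sec:sharp}

Without analyticity, neither of the one-way implications in Theorem \ref{main} can be reversed. Take $\hH=f_1\sigma_z+f_2\sigma_x$, where $f_1,f_2\in C_c^\infty(T^*Q)$ are real and nonzero, with disjoint supports. Near each support, the evolution is that of a pure-dephasing Hamiltonian, and elsewhere it is trivial. Thus (c) holds while (a) fails. By the theorem, (b) fails too. Hence some $\hH+K$ violates (c), although it satisfies (d).

Semiboundedness is also needed. On $\sH=L^2(\mathbb R)$, take $\hH=-\ii\hbar\partial_x+W(z,x)$ with a real nonzero $W\in C_c^\infty(T^*Q\times\mathbb R)$. For almost every $x$, the function $\Upsilon(t,z,x+t)$ solves the scalar equation \eqref{wave} with Hamiltonian $W(z,x+t)$. The joint density $\cal D$ is therefore transported, and positivity is preserved. However, $[\hH,\de\hH]=-\ii\hbar\,\partial_x\de_zW$ does not vanish.

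\section{Conclusions}

For admissible analytic Hamiltonians, the sufficient condition of Gay-Balmaz and Tronci is also necessary: the linear wave equation \eqref{wave} keeps the classical density nonnegative exactly in the pure-dephasing case. For smooth Hamiltonians, the same class consists of the couplings that preserve positivity whatever classical Hamiltonian is added. The failure in the other cases comes from the part of a Koopman wavefunction that its classical density does not record. It already occurs for a thermal oscillator coupled to a spin. Thus a modification of the linear theory, such as the one in \cite{GBTr22a,GBTr22b}, is needed if classical positivity is required beyond pure dephasing.

Two matters are not settled here. First, a single smooth, non-analytic Hamiltonian may satisfy $[\hH,\de\hH]=0$ without being pure dephasing. Section \ref{sec:sharp} shows that positivity may then be either preserved or lost, and we give no general criterion separating the two cases. Second, we treat couplings by unbounded operators only for the quadratic Hamiltonians of Corollary \ref{cor}.

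\appendix

\section{Proof of Lemma \ref{wp}}\label{app:energy}

Set $\hV_t=e^{\ii t\hH_Q/\hbar}\hV e^{-\ii t\hH_Q/\hbar}$. In the interaction picture, \eqref{wave} becomes the symmetric hyperbolic system
\[
\partial_t\Upsilon+X_{\hV_t}\Upsilon=-\ii\hbar^{-1}\big(\hV_t-p_i\partial_{p_i}\hV_t\big)\Upsilon\,.
\]
Its coefficients are strongly continuous in $t$, and the norms of their $z$-derivatives do not depend on $t$. Solutions obey the conservation law
\[
\partial_t\|\Upsilon\|^2+\operatorname{div}\langle\Upsilon|X_{\hV_t}\Upsilon\rangle=0\,.
\]
Integration over shrinking balls gives a locally bounded propagation speed. By (H3), the integral of $\|\Upsilon\|^2$ over $\{\Theta\leq Le^{-Ct}\}$ is nonincreasing. This gives uniqueness and, on using both directions of time, conservation of the norm. It also reduces the existence problem on a finite time interval to compactly supported coefficients and data.

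For the reduced problem with a source term $\cal E$, commuting derivatives through the equation gives the usual estimate
\begin{equation}\label{energy}
\|\Upsilon(t)\|_{H^k}\leq C_ke^{C_kt}\Big(\|\Upsilon_0\|_{H^k}+\int_0^t\|{\cal E}(s)\|_{H^k}\,\de s\Big).
\end{equation}
The constant depends only on the norms of finitely many $z$-derivatives of the coefficients. In particular, it involves neither their time derivatives nor the dimension of $\sH$. For finite-dimensional $\sH$, existence in all the spaces $H^k$ is Friedrichs' theorem on symmetric hyperbolic systems \cite{Friedrichs}. In general, we compress $\hV_t$ by finite-rank projections increasing to the identity and pass to a weak limit, using \eqref{energy}. The equation shows that the limit is $C^1$ in time with values in each $H^k$. This proves (i).

For (ii), fix a small $t>0$. Multiply the initial difference and the residual by a cutoff equal to one on $|z-z_0|\leq Ct$ and supported in $|z-z_0|\leq2Ct$. For $C$ large, this does not change $\Upsilon-\Xi$ near $z_0$ at time $t$. The truncated functions are $O(t^{k-n-2})$ in $H^{n+2}$. The assertion follows from \eqref{energy} and the embedding $H^{n+2}\subset C^1$ in dimension $2n$.

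For (iii), equation \eqref{wave} determines recursively a formal power series solution in $(t,z-z_0)$. By (H2), its coefficients lie in $\sS$, and each involves finitely many Taylor coefficients of $\hH$ and $\Upsilon_0$. Its truncation at total degree $k$ satisfies the hypotheses of (ii). Since $\hD$ is quadratic in $\Upsilon$ and its first derivatives, and $k$ is arbitrary, the expansion follows.\qed

\section{Proof of Lemma \ref{jets}}\label{app:jets}

Cutting off linear Hamiltonians in a Darboux chart shows that the orbit of a point is open. The same holds for the subgroup supported away from another given point. Since $T^*Q$ remains connected when a point is removed, $\Ham$ is transitive on points and on ordered pairs; compare \cite{Boothby}.

Now center a Darboux chart at a point. The linear symplectic group is connected and transitive on nonzero vectors. Cutting off quadratic Hamiltonians therefore gives transitivity on nonzero velocities $v$.

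Finally, the time-one map of a homogeneous cubic $K$, cut off away from the origin, is $z+X_K(z)+O(|z|^3)$. It preserves the velocity $v$ of a curve through the origin and adds $2X_K(v)$ to its acceleration. This vector is arbitrary. Indeed, given linear forms $\lambda$ and $\xi$ with $\lambda(v)=1$, the cubic $K=\lambda^2\xi-\frac23\xi(v)\lambda^3$ satisfies $\de K(v)=\xi$.\qed

\begin{thebibliography}{99}\footnotesize

\bibitem{BoGBTr} D.~I. Bondar, F. Gay-Balmaz, C. Tronci, Koopman wavefunctions and classical--quantum correlation dynamics, \emph{Proc. R. Soc. A} 475 (2019), 20180879; arXiv:1802.04787.

\bibitem{Boothby} W.~M. Boothby, Transitivity of the automorphisms of certain geometric structures, \emph{Trans. Amer. Math. Soc.} 137 (1969), 93--100.

\bibitem{BoTr} W. Boucher, J. Traschen, Semiclassical physics and quantum fluctuations, \emph{Phys. Rev. D} 37 (1988), 3522--3532.

\bibitem{Campbell} S.~L. Campbell, Commutation properties of the coefficient matrix in the differential equation of an inner function, \emph{Proc. Amer. Math. Soc.} 42 (1974), 507--512.

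\bibitem{Folland} G.~B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{Friedrichs} K.~O. Friedrichs, Symmetric hyperbolic linear differential equations, \emph{Comm. Pure Appl. Math.} 7 (1954), 345--392.

\bibitem{GBTr20} F. Gay-Balmaz, C. Tronci, Madelung transform and probability densities in hybrid quantum--classical dynamics, \emph{Nonlinearity} 33 (2020), 5383--5424; arXiv:1907.06624.

\bibitem{GBTr22a} F. Gay-Balmaz, C. Tronci, Koopman wavefunctions and classical states in hybrid quantum--classical dynamics, \emph{J. Geom. Mech.} 14 (2022), 559--596; arXiv:2108.01482.

\bibitem{GBTr22b} F. Gay-Balmaz, C. Tronci, Evolution of hybrid quantum--classical wavefunctions, \emph{Physica D} 440 (2022), 133450; arXiv:2112.12144.

\bibitem{GBTr26} F. Gay-Balmaz, C. Tronci, Quantum-classical solvation hydrodynamics: a Hamiltonian modeling framework, arXiv:2605.05658 (2026).

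\bibitem{GuSc} K. Gu, J. Schofield, Negative marginal densities in mixed quantum-classical Liouville dynamics, arXiv:2512.11174 (2025).

\bibitem{HoMeSc} O. Holtz, V. Mehrmann, H. Schneider, Matrices that commute with their derivative. On a letter from Schur to Wielandt, arXiv:1207.1258 (2012).

\bibitem{Kleinecke} D.~C. Kleinecke, On operator commutators, \emph{Proc. Amer. Math. Soc.} 8 (1957), 535--536.

\bibitem{Koopman} B.~O. Koopman, Hamiltonian systems and transformation in Hilbert space, \emph{Proc. Natl. Acad. Sci. USA} 17 (1931), 315--318.

\bibitem{MaRiTr} G. Manfredi, A. Rittaud, C. Tronci, Hybrid quantum-classical dynamics of pure-dephasing systems, \emph{J. Phys. A} 56 (2023), 154002; arXiv:2303.04538.

\bibitem{Shirokov} F.~V. Shirokov, Proof of a conjecture of Kaplansky, \emph{Uspekhi Mat. Nauk} 11:4 (1956), 167--168.

\bibitem{Sudarshan} E.~C.~G. Sudarshan, Interaction between classical and quantum systems and the measurement of quantum observables, \emph{Pram\=a\d{n}a} 6 (1976), 117--126.

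\bibitem{Terno} D.~R. Terno, Classical-quantum hybrid models, arXiv:2309.05014 (2023).

\bibitem{VanHove} L. van Hove, Sur certaines repr\'esentations unitaires d'un groupe infini de transformations, \emph{Acad. Roy. Belgique Cl. Sci. M\'em.} 26 (1951), no.~6.

\end{thebibliography}

\end{document}
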